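# How Fast Can the Step Size Change in Three-Operator Splitting and ADMM?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the step size may vary in three-operator splitting, a method that includes Douglas–Rachford splitting and ADMM. The existing general theory requires steps of finite total variation. We prove convergence, also with stochastic operator estimates, whenever the steps are within square-summable distance of such a sequence. This yields an exact threshold. For nonincreasing sequences $(a_n)$ and $(b_n)$, the bounds $|\gamma_n-\bar\gamma|\le a_n$ and $|\gamma_{n+1}-\gamma_n|\le b_n$ guarantee convergence for all monotone problems if and only if $\sum_n\min\{a_n^2,b_n\}<\infty$. The critical exponents are already necessary for the intersection of two subspaces. We also show that residual balancing, the textbook rule for adapting the ADMM penalty, diverges geometrically on two lines in the plane, even if the penalty is confined to a compact interval.

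## 1 Introduction

We study splitting methods with variable step sizes for the inclusion
$$
\text{find } x\in\mathcal H \text{ such that } 0\in Ax+Bx+Cx, \tag{1}
$$
where $A$ and $B$ are maximally monotone and $C$ is cocoercive. Template (1) contains the minimization of a sum of three convex functions, one of them smooth. For $C=0$, it is the setting of Douglas–Rachford splitting and of the alternating direction method of multipliers (ADMM).

These methods are sensitive to the step size, so implementations commonly adapt it. For the proximal point method this is harmless, since any steps bounded away from zero give convergence [18]. For splitting methods, the general theorems need the changes of the step to be summable [1, 10, 15]. Boyd et al. [5, Section 3.4.1] point out the difficulty of analyzing a varying penalty. They recommend residual balancing and justify it by assuming that the adaptation eventually stops.

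To our knowledge, two basic questions have remained open. How much variation does the method tolerate? Does residual balancing converge if it is never switched off? We answer both.

Our starting point is the analysis of stochastic three-composite minimization by Yurtsever, Vũ and Cevher [23]. It tracks a primal point and a subgradient in a norm that depends on the current step, and it charges a gradient error only through its square. We show that an error in the step size can also be charged through its square. We then construct orbits that lose little in the same inequality and escape to infinity.

**Road map.** Section 2 fixes the notation. Section 3 states the convergence theorem and the threshold, and Section 4 compares them with earlier work. Section 5 treats residual balancing. The appendix contains all proofs.

## 2 Notation and background

Throughout, $\mathcal H$ is a separable real Hilbert space. Unless noted otherwise, the facts below can be found in [4].

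**Monotone operators.** An operator $A$ is monotone if $\langle x-y,u-v\rangle\ge0$ whenever $u\in Ax$ and $v\in Ay$. Every monotone operator has a maximally monotone extension. The graph of a maximally monotone operator is sequentially closed under weak convergence of the points and strong convergence of the values. Adding a continuous, everywhere defined monotone map preserves maximality.

**Resolvent.** For maximally monotone $A$ and $\gamma>0$, the map $J_{\gamma A}=(\mathrm{Id}+\gamma A)^{-1}$ is single valued and everywhere defined. It is the proximal operator when $A$ is a subdifferential. For the normal cone $N_V$ of a closed subspace $V$, it is the projection $P_V$.

**Cocoercivity.** We assume that $\|Cx-Cy\|^2\le L\langle x-y,Cx-Cy\rangle$ for all $x,y$ and some $L\ge0$. For $C=0$ we take $L=0$.

**Solution set.** We assume that
$$
\mathcal S=\{(x,u)\mid u\in Bx,\ -u-Cx\in Ax\}
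$$
is nonempty. The first components of its elements are the solutions of (1).

**Opial's lemma.** Suppose that $\|w_n-w\|$ converges for every $w\in\mathcal S$ and that all weak cluster points of $(w_n)$ lie in $\mathcal S$. Then $(w_n)$ converges weakly to a point of $\mathcal S$.

**Robbins–Siegmund theorem [17].** Let $\Phi_n,\nu_n,\chi_n,\zeta_n$ be nonnegative and adapted to a filtration $(\mathcal F_n)$. Suppose that
$$
\mathbf E[\Phi_{n+1}|\mathcal F_n]+\nu_n\le(1+\chi_n)\Phi_n+\zeta_n,\qquad \sum_n(\chi_n+\zeta_n)<\infty\quad\text{almost surely}.
$$
Then, almost surely, $\Phi_n$ converges and $\sum_n\nu_n<\infty$. In particular, nonnegative variables with summable conditional expectations are almost surely summable.

## 3 The variable-step algorithm and its analysis

Algorithm 1 is the recursion of [23, Algorithm 1], written for operators. With exact evaluations of $C$, it is the variable-step scheme of Davis and Yin [7].

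> **Algorithm 1** Three-operator splitting with variable steps
>
> *Input:* a pair $(x_0,u_0)$ with $u_0\in Bx_0$, steps $(\gamma_n)$, and estimates $r_n=Cx_n+\xi_n$.
>
> *Main loop:* for $n=0,1,2,\dots$
> $$
> \begin{aligned}
> y_n&=J_{\gamma_nA}(x_n-\gamma_nu_n-\gamma_nr_n),\\
> x_{n+1}&=J_{\gamma_nB}(y_n+\gamma_nu_n),\\
> u_{n+1}&=u_n+\gamma_n^{-1}(y_n-x_{n+1}).
> \end{aligned}
> $$
> *Output:* $(x_n,u_n)$.

For $r_n=0$, this is the non-stationary Douglas–Rachford method [1, 15]. If in addition $A=\partial f$ and $B=\partial g$, it is ADMM for minimizing $f(y)+g(x)$ subject to $y=x$, with multiplier $u_n$ and penalty $\rho_n=1/\gamma_n$. ADMM with general linear constraints is the same scheme applied to the dual problem [8, 15].

Let $(\mathcal F_n)$ be a filtration such that $\gamma_n$ is $\mathcal F_n$-measurable and $\xi_n$ is square integrable and $\mathcal F_{n+1}$-measurable. The steps may therefore depend on the past iterates in any way.

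**Theorem 1.** *Suppose that the following conditions hold almost surely:*

1. *$\gamma_n\in[\gamma_{\min},\gamma_{\max}]$, for constants with $\gamma_{\min}>0$ and $L\gamma_{\max}<2$.*
2. *$\mathbf E[\xi_n|\mathcal F_n]=0$ and $\sum_n\mathbf E[\|\xi_n\|^2|\mathcal F_n]<\infty$.*
3. *There is an adapted real sequence $(\lambda_n)$ with*
$$
\sum_n|\lambda_{n+1}-\lambda_n|+\sum_n(\gamma_n-\lambda_n)^2<\infty. \tag{2}
$$

*Then, almost surely, $\sum_n\|y_n-x_n\|^2<\infty$ and $(x_n,u_n)$ converges weakly to a point of $\mathcal S$.*

**Remark 1.** The choice $\lambda_n=\gamma_n$ gives the classical condition of finite total variation. Condition (2) is strictly weaker. For example, it allows $\gamma_n=\bar\gamma+c(-1)^n(n+1)^{-0.51}$. The reference sequence $(\lambda_n)$ appears only in the analysis.

Adaptive rules are usually safeguarded by limiting the distance to a reference step, the change per iteration, or both. The next theorem decides which such safeguards work.

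**Theorem 2.** *Let $\bar\gamma>0$, let $(a_n)$ and $(b_n)$ be positive and nonincreasing, and set $m_n=\min\{a_n^2,b_n\}$. Consider steps that satisfy*
$$
|\gamma_n-\bar\gamma|\le a_n,\qquad|\gamma_{n+1}-\gamma_n|\le b_n\qquad\text{for all }n. \tag{3}
$$

1. *If $\sum_nm_n<\infty$, then (3) implies condition 3 of Theorem 1.*
2. *If $\sum_nm_n=\infty$, then there are steps $\gamma_n\to\bar\gamma$ satisfying (3), a solvable problem (1) on $\ell^2$ with $C=0$, and an initial pair, such that Algorithm 1 with $r_n=0$ gives $\|x_n\|\to\infty$.*
3. *If $\sup_nnm_n=\infty$, then there are steps $\gamma_n\to\bar\gamma$ satisfying (3), closed subspaces $U,V\subset\ell^2$, and an initial pair, such that Algorithm 1 with $A=N_U$, $B=N_V$ and $r_n=0$ gives an unbounded sequence $(x_n)$.*

*Proof outline.* The inequality behind [7, 23] bounds the increments of $\|x_n-x^\star\|^2$ and $\|u_n-u^\star\|^2$ with weights $1/\gamma_n$ and $\gamma_n$. We replace $\gamma_n$ by $\lambda_n$ in these weights. The resulting error contains the length of the current move as a factor, so the dissipation absorbs it at a cost of order $(\gamma_n-\lambda_n)^2$.

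For the converse, we let the orbit exchange mass between $x_n$ and $u_n$ at speed $\varphi_n\approx\sqrt{m_n}$. Steps that oscillate in phase with this exchange increase the norm by a relative amount of order $\varphi_n^2$ per iteration. The difficulty is to realize the whole orbit with one monotone operator. We do so along a curve that keeps turning into new directions. The gradual decrease of the speed supplies the slack needed for monotonicity.

**Remark 2.** Taking $(a_n)$ constant shows that a limit on the changes is safe exactly when $\sum_nb_n<\infty$. Taking $(b_n)$ constant shows that a shrinking window is safe exactly when $\sum_na_n^2<\infty$. In particular, convergence of the steps to a positive limit does not imply convergence of the method.

**Remark 3.** Let $a_n\asymp n^{-\alpha}$ and $b_n\asymp n^{-\beta}$. Convergence is guaranteed if and only if $\alpha>1/2$ or $\beta>1$. If $\alpha<1/2$ and $\beta<1$, it already fails for ADMM on a linear feasibility problem.

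**Remark 4 (Scope).** Theorem 2 classifies the safeguards (3), not individual step sequences, and its examples are infinite dimensional. The operator $A$ in part 2 need not be a subdifferential. For subdifferentials, we leave open the borderline case in which $\sum_nm_n=\infty$ and $nm_n$ is bounded.

## 4 Our results in view of earlier work

Variable penalties in ADMM were analyzed by Kontogiorgis and Meyer [11] and by He, Yang and Wang [10]. The latter introduced residual balancing and proved convergence when the relative changes of the penalty are summable. Spectral penalty rules [22] rely on a safeguard of the same kind.

For maximally monotone operators, Lorenz and Tran-Dinh [15] proved convergence of the non-stationary Douglas–Rachford method for bounded steps with summable increments. Atenas, Bauschke, Dao and Tam [1] developed relocated fixed-point iterations, which require summable positive increments and steps bounded away from zero. Atenas, Dao and Tam [2] extended that framework to forward–backward methods, including Davis–Yin splitting. Liang, Fadili and Peyré [13] studied a different non-stationary scheme with summable deviations from a fixed step. Variable-metric Fejér theory [6] also assumes summable changes.

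For steps in a compact subinterval of $]0,\infty[$, these summability assumptions all force finite total variation. Other guarantees use additional structure, such as strong convexity [7, 23] or a Lipschitz proximal term [16].

*Theorem 1 passes the bounded-variation barrier without additional structure, and Theorem 2 shows that no safeguard of the form (3) can go further.*

The recursion and the basic inequality (7) below come from [7, 23]. The new step in Theorem 1 is the second-order treatment of the step-size error.

The counterexamples use several classical devices. Their mechanism is parametric resonance [12], which is also familiar from switched systems [14]. The description of Douglas–Rachford splitting on two lines as a damped rotation appears in [3]. Our passage from an orbit to an operator uses Spingarn's partial inverse [20]. Prescribing an orbit first and then extending the operator goes back at least to Genel and Lindenstrauss [9], and it underlies operator interpolation [19].

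Wohlberg [21] showed that residual balancing is sensitive to the scaling of the problem. We know of no earlier proof that it diverges.

## 5 An example: residual balancing

We use the rule of [5, Section 3.4.1] with parameters $\mu>1$ and $\tau>1$. The usual values are $\mu=10$ and $\tau=2$. After iteration $n$, compute the primal and dual residuals
$$
\pi_n=\|y_n-x_{n+1}\|,\qquad\delta_n=\rho_n\|x_{n+1}-x_n\|,
$$
and update the penalty $\rho_n=1/\gamma_n$ by
$$
\rho_{n+1}=\begin{cases}
\min\{\tau\rho_n,\rho_{\max}\}&\text{if }\pi_n>\mu\delta_n,\\
\max\{\rho_n/\tau,\rho_{\min}\}&\text{if }\delta_n>\mu\pi_n,\\
\rho_n&\text{otherwise.}
\end{cases} \tag{4}
$$
Here $0\le\rho_{\min}<\rho_{\max}\le\infty$, so the rule without clipping is included.

Let $V=\mathbb R(1,0)$ and $U=\mathbb R(\cos\varphi,\sin\varphi)$, with $0<\varphi<\pi/2$. Take $A=N_U$, $B=N_V$ and $r_n=0$. Write $x_n=(p_n,0)$, $u_n=(0,q_n)$ and $\varepsilon=\tan\varphi$. Then
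$$
y_n=(p_n\cos\varphi-\gamma_nq_n\sin\varphi)(\cos\varphi,\sin\varphi),
$$
and substitution gives
$$
p_{n+1}=\frac{p_n-\varepsilon\gamma_nq_n}{1+\varepsilon^2},\qquad
q_{n+1}=\frac{q_n+\varepsilon p_n/\gamma_n}{1+\varepsilon^2},\qquad
\pi_n=\varepsilon|p_{n+1}|,\qquad\delta_n=\varepsilon|q_{n+1}|. \tag{5}
$$
Thus $(\rho_np_{n+1},q_{n+1})$ is the vector $(\rho_np_n,q_n)$ rotated by $\varphi$ and multiplied by $\cos\varphi$. Every fixed penalty gives linear convergence to zero.

**Theorem 3.** *For all $\mu,\tau,\rho_{\min},\rho_{\max}$ as above, there is $\varphi_0>0$ with the following property. Let $0<\varphi\le\varphi_0$. For every $(p_0,q_0)\ne0$ and every positive, finite $\rho_0\in[\rho_{\min},\rho_{\max}]$, ADMM with rule (4) diverges. Both $\|(x_n,u_n)\|$ and $\max\{\pi_n,\delta_n\}$ tend to infinity at least geometrically.*

*Proof outline.* Consider the average of $p_n^2$ and $q_n^2$ with weights proportional to $\rho_n^2$ and $1$. Each update in (4) shifts weight to the larger of the two numbers. The gain is bounded below over every $O(1/\varphi)$ iterations, whereas those iterations lose only a factor $1-O(\varphi)$.

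**Remark 5.** Theorem 1 supplies a repair that retains infinite total variation. Project the step proposed by any rule onto $[\lambda_n-a_n,\lambda_n+a_n]\cap[\gamma_{\min},\gamma_{\max}]$, where $\sum_na_n^2<\infty$. The center $\lambda_n\in[\gamma_{\min},\gamma_{\max}]$ may itself adapt, provided that its total variation is finite.

## References

[1] F. Atenas, H. H. Bauschke, M. N. Dao, and M. K. Tam. Relocated fixed-point iterations with applications to variable stepsize resolvent splitting. Preprint, 2025.

[2] F. Atenas, M. N. Dao, and M. K. Tam. Variable stepsize distributed forward-backward splitting methods as relocated fixed-point iterations. arXiv:2601.15531, 2026.

[3] H. H. Bauschke, J. Y. Bello Cruz, T. T. A. Nghia, H. M. Phan, and X. Wang. The rate of linear convergence of the Douglas–Rachford algorithm for subspaces is the cosine of the Friedrichs angle. *J. Approx. Theory*, 2014.

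[4] H. H. Bauschke and P. L. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*. Springer, second edition, 2017.

[5] S. Boyd, N. Parikh, E. Chu, B. Peleato, and J. Eckstein. Distributed optimization and statistical learning via the alternating direction method of multipliers. *Found. Trends Mach. Learn.*, 2011.

[6] P. L. Combettes and B. C. Vũ. Variable metric quasi-Fejér monotonicity. *Nonlinear Anal.*, 2013.

[7] D. Davis and W. Yin. A three-operator splitting scheme and its optimization applications. *Set-Valued Var. Anal.*, 2017.

[8] D. Gabay. Applications of the method of multipliers to variational inequalities. In *Augmented Lagrangian Methods*. North-Holland, 1983.

[9] A. Genel and J. Lindenstrauss. An example concerning fixed points. *Israel J. Math.*, 1975.

[10] B. S. He, H. Yang, and S. L. Wang. Alternating direction method with self-adaptive penalty parameters for monotone variational inequalities. *J. Optim. Theory Appl.*, 2000.

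[11] S. Kontogiorgis and R. R. Meyer. A variable-penalty alternating directions method for convex optimization. *Math. Program.*, 1998.

[12] L. D. Landau and E. M. Lifshitz. *Mechanics*. Pergamon, third edition, 1976.

[13] J. Liang, J. Fadili, and G. Peyré. Local convergence properties of Douglas–Rachford and alternating direction method of multipliers. *J. Optim. Theory Appl.*, 2017.

[14] D. Liberzon. *Switching in Systems and Control*. Birkhäuser, 2003.

[15] D. A. Lorenz and Q. Tran-Dinh. Non-stationary Douglas–Rachford and alternating direction method of multipliers: adaptive step-sizes and convergence. *Comput. Optim. Appl.*, 2019.

[16] F. Pedregosa and G. Gidel. Adaptive three operator splitting. In *ICML*, 2018.

[17] H. Robbins and D. Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In *Optimizing Methods in Statistics*. Academic Press, 1971.

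[18] R. T. Rockafellar. Monotone operators and the proximal point algorithm. *SIAM J. Control Optim.*, 1976.

[19] E. K. Ryu, A. B. Taylor, C. Bergeling, and P. Giselsson. Operator splitting performance estimation: tight contraction factors and optimal parameter selection. *SIAM J. Optim.*, 2020.

[20] J. E. Spingarn. Partial inverse of a monotone operator. *Appl. Math. Optim.*, 1983.

[21] B. Wohlberg. ADMM penalty parameter selection by residual balancing. arXiv:1704.06209, 2017.

[22] Z. Xu, M. A. T. Figueiredo, and T. Goldstein. Adaptive ADMM with spectral penalty parameter selection. In *AISTATS*, 2017.

[23] A. Yurtsever, B. C. Vũ, and V. Cevher. Stochastic three-composite convex minimization. In *NIPS*, 2016. arXiv:1701.09033.

## Appendix: Proofs of the main results

### Proof of Theorem 1

Projecting $\lambda_n$ onto $[\gamma_{\min},\gamma_{\max}]$ preserves (2), so assume that it lies in this interval. The letter $K$ denotes constants that depend only on $\gamma_{\min},\gamma_{\max}$ and $L$.

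Fix $(x^\star,u^\star)\in\mathcal S$ and set
$$
X_n=x_n-x^\star,\quad U_n=u_n-u^\star,\quad W_n=(X_n,U_n),\quad P_n=\|X_n\|^2,\quad Q_n=\|U_n\|^2.
$$
Write $\Delta$ for the increment from $n$ to $n+1$, and let $d_n=y_n-x_n=\Delta x+\gamma_n\Delta u$. Since $u_n\in Bx_n$ for every $n$, we have $\langle\Delta x,\Delta u\rangle\ge0$. Hence
$$
\|\Delta x\|^2+\gamma_n^2\|\Delta u\|^2\le\|d_n\|^2. \tag{6}
$$

**The basic inequality.** The first resolvent step gives
$$
s_n:=-\gamma_n^{-1}d_n-u_n-r_n=-\gamma_n^{-1}\Delta x-u_{n+1}-r_n\in Ay_n.
$$
Put $c_n=Cx_n-Cx^\star$, and note that $y_n-x^\star=X_{n+1}+\gamma_n\Delta u=X_n+d_n$. Monotonicity of $A$ yields
$$
2\langle X_{n+1}+\gamma_n\Delta u,\ \gamma_n^{-1}\Delta x+U_{n+1}\rangle\le-2\langle X_n+d_n,\ c_n+\xi_n\rangle.
$$
The left side equals
$$
\gamma_n^{-1}\Delta P+\gamma_n\Delta Q+\gamma_n^{-1}\|d_n\|^2+2\langle X_{n+1},U_{n+1}\rangle,
$$
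and the last term is nonnegative by monotonicity of $B$. Cocoercivity and Young's inequality give $-2\langle X_n+d_n,c_n\rangle\le\frac L2\|d_n\|^2$.

Define $\kappa>0$ by $2\kappa=1/\gamma_{\max}-L/2$. Using $-2\langle d_n,\xi_n\rangle\le\kappa\|d_n\|^2+\|\xi_n\|^2/\kappa$, we obtain
$$
\gamma_n^{-1}\Delta P+\gamma_n\Delta Q+\kappa\|d_n\|^2\le-2\langle X_n,\xi_n\rangle+\kappa^{-1}\|\xi_n\|^2. \tag{7}
$$

**Changing the weights.** Since $\Delta P\ge-P_n$ and $\Delta Q\ge-Q_n$, inequality (7) implies $\|d_n\|\le K(\|W_n\|+\|\xi_n\|)$. Together with (6), this shows inductively that the iterates are square integrable. It also gives
$$
|\Delta P|+|\Delta Q|\le\|W_n+W_{n+1}\|\,\|\Delta W\|\le K(\|W_n\|+\|\xi_n\|)\|d_n\|.
$$
Replacing $\gamma_n$ by $\lambda_n$ on the left of (7) therefore costs at most
$$
K|\gamma_n-\lambda_n|(\|W_n\|+\|\xi_n\|)\|d_n\|
\le\frac\kappa2\|d_n\|^2+K(\gamma_n-\lambda_n)^2\|W_n\|^2+K\|\xi_n\|^2.
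$$
Let $\Phi_n=P_n/\lambda_{n-1}+\lambda_{n-1}Q_n$, with $\lambda_{-1}=\lambda_0$. We have
$$
P_n/\lambda_n+\lambda_nQ_n\le(1+K|\lambda_n-\lambda_{n-1}|)\Phi_n.
$$
Taking conditional expectations now gives
$$
\mathbf E[\Phi_{n+1}|\mathcal F_n]+\frac\kappa2\mathbf E[\|d_n\|^2|\mathcal F_n]
\le\big(1+K|\lambda_n-\lambda_{n-1}|+K(\gamma_n-\lambda_n)^2\big)\Phi_n+K\,\mathbf E[\|\xi_n\|^2|\mathcal F_n].
$$
By the Robbins–Siegmund theorem, almost surely $\Phi_n$ converges and $\sum_n(\|d_n\|^2+\|\xi_n\|^2)<\infty$.

**Convergence.** Fix an outcome for which this holds for every point of a countable dense subset of $\mathcal S$, and for which (2) holds. Then $\lambda_n\to\lambda>0$, and $(x_n,u_n)$ is bounded. By density, its distance to every point of $\mathcal S$ converges in the Hilbert norm $(\|x\|^2/\lambda+\lambda\|u\|^2)^{1/2}$.

The operator $M(y,u)=(Ay+Cy+u,\ B^{-1}u-y)$ is maximally monotone, and its zero set is $\mathcal S$. Moreover,
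$$
M(y_n,u_n)\ni\big(-\gamma_n^{-1}d_n+Cy_n-Cx_n-\xi_n,\ -d_n\big)\to0.
$$
Since $y_n-x_n\to0$, all weak cluster points of $(x_n,u_n)$ lie in $\mathcal S$. Opial's lemma completes the proof. $\square$

### Proof of Theorem 2, part 1

The sequence $\omega_n=\sqrt{m_n}$ is nonincreasing. Define
$$
\lambda_n=\bar\gamma+\operatorname{sign}(\gamma_n-\bar\gamma)\max\{|\gamma_n-\bar\gamma|-\omega_n,\,0\}.
$$
This sequence is adapted, and $(\gamma_n-\lambda_n)^2\le m_n$.

If $m_n=b_n$, then $|\lambda_{n+1}-\lambda_n|\le m_n+\omega_n-\omega_{n+1}$, because soft thresholding is 1-Lipschitz in each argument. Otherwise $\omega_n=a_n$, so $\lambda_n=\bar\gamma$ and
$$
|\lambda_{n+1}-\lambda_n|\le a_{n+1}-\omega_{n+1}\le\omega_n-\omega_{n+1}.
$$
Summing these bounds proves (2). $\square$

In parts 2 and 3 we take $\bar\gamma=1$. This loses no generality, since dividing $A$, $B$ and $u_0$ by $\bar\gamma$ and multiplying the steps by $\bar\gamma$ leaves $(x_n)$ unchanged.

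### Proof of Theorem 2, part 2

**Step 1: reduction to an orbit.** Let $V$ be a closed subspace, and put $D(\gamma)=\gamma^{-1}P_V+\gamma P_{V^\perp}$. Suppose that a sequence $(w_n)$ and the vectors $v_n=D(\gamma_n)(w_{n+1}-w_n)$ satisfy
$$
\langle v_n,w_{n+1}\rangle\le0,\qquad\langle v_n-v_j,\,w_{n+1}-w_{j+1}\rangle\le0\qquad(0\le j<n), \tag{8}
$$
where the first inequality is required for every $n\ge0$. Define
$$
x_n=P_Vw_n,\quad u_n=P_{V^\perp}w_n,\quad y_n=x_{n+1}+P_{V^\perp}v_n,\quad s_n=-u_{n+1}-P_Vv_n.
$$
Then $\langle y_n,s_n\rangle=-\langle v_n,w_{n+1}\rangle$, and the same identity holds for differences. By (8), the pairs $(y_n,s_n)$ together with $(0,0)$ form a monotone set. Extend it to a maximally monotone operator $A$, and let $B=N_V$. We have $(0,0)\in\mathcal S$.

Direct substitution gives
$$
y_n+\gamma_ns_n=x_n-\gamma_nu_n,\qquad P_V(y_n+\gamma_nu_n)=x_{n+1},\qquad y_n-x_{n+1}=\gamma_n(u_{n+1}-u_n).
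$$
Hence Algorithm 1 generates $(x_n,u_n)$. It remains to achieve (3) and (8) with $\gamma_n\to1$ and $\|P_Vw_n\|\to\infty$.

**Step 2: the curve.** Let $G=L^2(\mathbb R;\mathbb C)$, regarded as a real Hilbert space, and set
$$
\eta(t)(\omega)=e^{i\omega t}\sqrt{\tfrac12\operatorname{sech}(\pi\omega/2)}.
$$
The Fourier transform of the hyperbolic secant gives $\langle\eta(t),\eta(t')\rangle=\operatorname{sech}(t-t')$. The curve $\eta$ is smooth, and each of its derivatives is bounded.

In $\mathcal H=G^3$, which is isometric to $\ell^2$, take
$$
V=G\times G\times\{0\},\qquad\psi(t)=\big(\eta(t),\ \tfrac12\cos t\,\eta(t),\ \tfrac12\sin t\,\eta(t)\big).
$$
Then $\langle\psi(t),\psi(t')\rangle=k(t-t')$, where
$$
k(z)=(1+\tfrac14\cos z)\operatorname{sech}z=\tfrac54-\tfrac34z^2+O(z^4).
$$
For $z>0$ and an absolute constant $c>0$,
$$
-k'(z)=\big[(1+\tfrac14\cos z)\tanh z+\tfrac14\sin z\big]\operatorname{sech}z\ \ge\ c\min\{1,z\}\,e^{-z}. \tag{9}
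$$
Indeed, $\sin z\ge0$ on $]0,\pi]$, and the bracket exceeds $0.4$ for $z\ge\pi$.

**Step 3: the speeds.** Let $\Lambda\ge400$ be a large absolute constant, to be fixed in Step 5. All implicit constants below are absolute and independent of $\Lambda$. Define $\varphi_n>0$ by
$$
\varphi_n^{-2}=\Lambda(\Lambda+n+1/m_n).
$$
The sequence $(\varphi_n)$ is decreasing, and
$$
\varphi_n\le1/\Lambda,\qquad\varphi_n^2\le m_n/\Lambda,\qquad\sum_n\varphi_n^3<\infty,\qquad\sum_n\varphi_n^2=\infty.
$$
The last property follows from Cauchy condensation applied to $\min\{m_n,1/(\Lambda+n)\}$.

Let $t_0=0$ and $t_{n+1}=t_n+\varphi_n$. Since $\varphi_{i+1}^{-2}-\varphi_i^{-2}\ge\Lambda$, we have $\varphi_{i+1}^{-1}-\varphi_i^{-1}\ge\Lambda\varphi_{i+1}/2$. For $j<n$ and $z=t_{n+1}-t_{j+1}$, summation gives $\varphi_j/\varphi_n\ge1+\Lambda\varphi_jz/2$. As $\Lambda\varphi_j\le1$, it follows that
$$
\varphi_j^2\min\{1,z\}\le\frac3\Lambda(\varphi_j-\varphi_n). \tag{10}
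$$

The speeds may drop abruptly, so we use smoothed amplitudes
$$
\beta_n=\inf_{l\ge n}\Big(\varphi_l+\sum_{i=n}^{l-1}\varphi_i^2\Big).
$$
They satisfy $\beta_n=\min\{\varphi_n,\ \varphi_n^2+\beta_{n+1}\}$. Consequently,
$$
0\le\beta_n\le\varphi_n,\qquad0\le\beta_n-\beta_{n+1}\le\varphi_n^2,\qquad\sum_{n:\,\beta_n<\varphi_n}\varphi_n^2\le\beta_0. \tag{11}
$$

**Step 4: the orbit.** For $t\in\mathbb R$ and $0\le\beta\le\varphi\le1/400$, set
$$
\gamma(t,\beta)=1-20\beta\sin2t,\qquad h(t,\varphi,\beta)=4\beta\sin^22t-\varphi.
$$
Let $\gamma_n=\gamma(t_{n+1},\beta_n)$ and $h_n=h(t_{n+1},\varphi_n,\beta_n)$. By (11),
$$
|\gamma_n-1|\le20\varphi_n\le a_n,\qquad|\gamma_{n+1}-\gamma_n|\le60\varphi_n^2\le b_n.
$$
Thus (3) holds and $\gamma_n\to1$. Define
$$
R_0=1,\qquad R_{n+1}=\frac{R_n}{1-\varphi_nh_n},\qquad w_n=R_n\psi(t_n).
$$
Using $-\log(1-y)\ge y$ and the last bound in (11), we get
$$
\log R_N\ge\sum_{n<N}\varphi_nh_n\ge\sum_{n<N}\varphi_n^2(1-2\cos4t_{n+1})-4\beta_0.
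$$
Now $\varphi_n\cos4t_{n+1}=\frac14(\sin4t_{n+1}-\sin4t_n)+O(\varphi_n^2)$. Summation by parts, the monotonicity of $(\varphi_n)$, and $\sum_n\varphi_n^3<\infty$ show that the partial sums of $\varphi_n^2\cos4t_{n+1}$ are bounded. Therefore $\|P_Vw_n\|\ge R_n\to\infty$.

**Step 5: verification of (8).** We can write
$$
v_n=R_{n+1}\varphi_n\big(\psi'(t_{n+1})+e_n\big),\qquad e_n=e(t_{n+1},\varphi_n,\beta_n),
$$
where
$$
e(t,\varphi,\beta)=D(\gamma(t,\beta))\Big[\int_0^1\psi'(t-s\varphi)\,ds+h(t,\varphi,\beta)\,\psi(t-\varphi)\Big]-\psi'(t).
$$
This function has bounded derivatives of orders one and two, and $e(t,0,0)=0$ for all $t$. Hence
$$
\|e\|+\|\partial_te\|=O(\varphi),\qquad\|\partial_\varphi e\|+\|\partial_\beta e\|=O(1). \tag{12}
$$
The functions
$$
\langle P_V\psi(t),\psi(t')\rangle=(1+\tfrac14\cos t\cos t')\operatorname{sech}(t-t'),\qquad
\langle P_{V^\perp}\psi(t),\psi(t')\rangle=\tfrac14\sin t\sin t'\operatorname{sech}(t-t')
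$$
and their first two derivatives are $O(e^{-|t-t'|})$. The same reasoning therefore gives
$$
|\langle e(t,\varphi,\beta),\psi(t')\rangle|=O(\varphi\,e^{-|t-t'|}). \tag{13}
$$

*First inequality in (8).* We have $D(\gamma)=\mathrm{Id}+(\gamma-1)(P_{V^\perp}-P_V)+O(\varphi^2)$. Also,
$$
\langle\psi'(t),\psi(t)\rangle=0,\qquad\langle(P_{V^\perp}-P_V)\psi'(t),\psi(t)\rangle=\tfrac14\sin2t.
$$
It follows that
$$
\begin{aligned}
\langle e,\psi(t)\rangle&=\frac{k(0)-k(\varphi)}\varphi+h\,k(\varphi)+\frac{\gamma-1}4\sin2t+O(\varphi^2)\\
&=\tfrac34\varphi+\big(5\beta\sin^22t-\tfrac54\varphi\big)-5\beta\sin^22t+O(\varphi^2)=-\tfrac12\varphi+O(\varphi^2).
\end{aligned}
$$
For large $\Lambda$, we conclude that
$$
\langle e_n,\psi(t_{n+1})\rangle\le0. \tag{14}
$$
This proves the first inequality.

*Second inequality in (8).* Fix $j<n$ and abbreviate
$$
R=R_{n+1},\quad R'=R_{j+1},\quad\psi_n=\psi(t_{n+1}),\quad\psi_j=\psi(t_{j+1}),\quad z=t_{n+1}-t_{j+1}.
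$$
Since $\langle\psi'(t),\psi(t')\rangle=k'(t-t')$ and $k'$ is odd,
$$
\langle v_n-v_j,\,w_{n+1}-w_{j+1}\rangle=RR'(\varphi_j-\varphi_n)k'(z)+E, \tag{15}
$$
where $E=\langle R\varphi_ne_n-R'\varphi_je_j,\ R\psi_n-R'\psi_j\rangle$. We claim that
$$
E\le O(1/\Lambda)\,RR'(\varphi_j-\varphi_n)\min\{1,z\}\,e^{-z}. \tag{16}
$$

Suppose first that $z\ge1$. Expand $E$ into four terms. The two diagonal terms are nonpositive by (14). The other two are $O(RR'\varphi_j^2e^{-z})$ by (13). Inequality (10) gives (16).

Suppose next that $z<1$. We have $|\log(R/R')|=O\big(\sum_{i=j+1}^n\varphi_i^2\big)=O(z)$. Thus $R$ and $R'$ are comparable, $|R-R'|=O(R'z)$, and
$$
\|R\psi_n-R'\psi_j\|=O(R'z).
$$
By (11),
$$
0\le\beta_j-\beta_n\le\varphi_j\sum_{i=j}^{n-1}\varphi_i=\varphi_j(z+\varphi_j-\varphi_n).
$$
Hence (12) yields $\|e_n-e_j\|=O(\varphi_jz+\varphi_j-\varphi_n)$. Consequently,
$$
\begin{aligned}
\|R\varphi_ne_n-R'\varphi_je_j\|
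&\le|R-R'|\varphi_n\|e_n\|+R'(\varphi_j-\varphi_n)\|e_n\|+R'\varphi_j\|e_n-e_j\|\\
&=O(R')\big(\varphi_j^2z+\varphi_j(\varphi_j-\varphi_n)\big)=O(R'/\Lambda)(\varphi_j-\varphi_n).
\end{aligned}
$$
The last step uses (10) and $\varphi_j\le1/\Lambda$. The Cauchy–Schwarz inequality now gives (16).

By (9) and (16), the right side of (15) is nonpositive once $\Lambda$ exceeds an absolute constant. This proves (8). $\square$

### Proof of Theorem 2, part 3

**Resonance in one plane.** Consider recursion (5) with a small $\varepsilon$. Let $\vartheta_n$ be the polar angle of $w_n=(p_n,q_n)$, and choose $\gamma_n=1-4\varepsilon\sin2\vartheta_n$. Then $\vartheta_{n+1}=\vartheta_n+\varepsilon+O(\varepsilon^2)$, and
$$
(1+\varepsilon^2)^2\frac{\|w_{n+1}\|^2}{\|w_n\|^2}\ge1+\varepsilon(\gamma_n^{-1}-\gamma_n)\sin2\vartheta_n=1+8\varepsilon^2\sin^22\vartheta_n+O(\varepsilon^3).
$$
So each iteration increases $\log\|w_n\|^2$ by at least $\varepsilon^2(2-4\cos4\vartheta_n)-O(\varepsilon^3)$. Moreover,
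$$
\varepsilon\cos4\vartheta_n=\tfrac14(\sin4\vartheta_{n+1}-\sin4\vartheta_n)+O(\varepsilon^2).
$$
For $\varepsilon$ below an absolute constant $\varepsilon_0\le1/10$, we conclude that $T$ iterations increase $\log\|w_n\|^2$ by at least $T\varepsilon^2-1$. We also have $|\gamma_n-1|\le4\varepsilon$ and $|\gamma_{n+1}-\gamma_n|\le9\varepsilon^2$.

Start at $(1,0)$, so that the first step size is $1$. Stop after an iteration in which the angle crosses a multiple of $\pi$. Such an iteration occurs among any $\lceil4/\varepsilon\rceil$ consecutive ones. The last step size is then within $9\varepsilon^2$ of $1$, and the final state satisfies $|p|\ge\|w\|/2$.

**Concatenation.** Set $n_1=0$, and suppose that the steps before time $n_j$ have been chosen. For an integer $N$, let
$$
\varepsilon_j^2=\min\{m_N/100,\ N^{-1/2}\}.
$$
By hypothesis, we can choose $N\ge4n_j$ so that $N$ and $N\varepsilon_j^2$ are as large as we wish. In particular, we can ensure that $\varepsilon_j\le\varepsilon_0/j$.

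From time $n_j$, use the resonant steps for $\varepsilon_j$. Stop as above at a time $n_{j+1}$ with $n_j+N/2\le n_{j+1}\le N$. The resulting sequence satisfies (3), including at the junctions, and it converges to $1$.

Let $\mathcal H$ be the Hilbert sum of planes indexed by $j$. Let $V$ be the sum of their first axes, and let $U$ be the sum of the lines of slope $\varepsilon_j$. Algorithm 1 acts on each plane by (5).

Every step lies in $[1/2,2]$, so each matrix in (5) has an inverse of norm at most $2$. Thus some initial state in plane $j$, of norm at most $2^{n_j}$, is mapped to $(1,0)$ at time $n_j$. The bounded linear map $(x_0,u_0)\mapsto x_{n_{j+1}}$ on $V\times V^\perp$ therefore has norm at least
$$
2^{-n_j-1}\exp\big(N\varepsilon_j^2/4-1/2\big).
$$
We choose $N$ so that this exceeds $j$. The uniform boundedness principle gives an initial pair for which $(x_n)$ is unbounded. $\square$

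### Proof of Theorem 3

By (5), rule (4) tries to increase the penalty when $|p_{n+1}|>\mu|q_{n+1}|$ and to decrease it when $|q_{n+1}|>\mu|p_{n+1}|$. The state is never zero. We first show that the penalty keeps oscillating.

**Lemma 1.** *Fix $\ell\in\,]\rho_{\min},\rho_{\max}[$, and let $\varphi$ be sufficiently small in terms of $\ell,\mu,\tau$. If $\rho_n\ge\ell$ for all $n_0\le n\le n_1$, then*
$$
n_1-n_0\le\frac{4\mu}{\ell\varphi}+2+\log_\tau\frac{\rho_{n_0}}\ell.
$$

*Proof.* Let $\chi_n\in[0,\pi/2]$ be the angle between $(\rho_np_n,q_n)$ and the vertical axis. Put $\bar\chi=\arctan(\ell/(2\mu))$. Take $\varphi\le\bar\chi$ so small that $\bar\chi+\varphi<\pi/2$ and
$$
\tan(\bar\chi+\varphi)<\min\{\tau,2\}\tan\bar\chi.
$$

Suppose that $\chi_n\le\bar\chi$ for some $n\in[n_0,n_1[$. Since an iteration rotates the vector by $\varphi$,
$$
\rho_n|p_{n+1}|<\min\{\tau,2\}\frac\ell{2\mu}|q_{n+1}|.
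$$
As $\rho_n\ge\ell$, this gives $|q_{n+1}|>\mu|p_{n+1}|$. Clipping is inactive because $\rho_{n+1}\ge\ell>\rho_{\min}$. Hence $\rho_{n+1}=\rho_n/\tau$, and the same display gives $\chi_{n+1}\le\bar\chi$. By induction, all the remaining updates up to time $n_1$ divide the penalty by $\tau$.

Before the first such index, we have $\chi_n>\bar\chi\ge\varphi$, so the rotation does not reach the vertical axis. The slopes $\sigma_n=q_n/p_n$ then satisfy
$$
\arctan(\sigma_{n+1}/\rho_n)=\arctan(\sigma_n/\rho_n)+\varphi.
$$
This implies $\sigma_{n+1}\ge\sigma_n+\ell\varphi$. Therefore at most $M=2\mu/(\ell\varphi)+1$ of these iterations end with $|\sigma_{n+1}|\le\mu$.

Each of these exceptional updates multiplies the penalty by at most $\tau$. Every other update divides it by $\tau$. Thus $\ell\le\rho_{n_1}\le\rho_{n_0}\tau^{2M-(n_1-n_0)}$, which is the claim. $\square$

Fix $\ell<\ell'$ in $]\rho_{\min},\rho_{\max}[$. A maximal run of indices with $\rho_n\ge\ell$ that does not start at time zero begins with $\rho_n<\tau\ell$. By Lemma 1, its length is $O(1/\varphi)$. A run that starts at time zero is finite.

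The substitution $(p,q,\rho)\mapsto(q,-p,1/\rho)$ preserves the form of (4) and (5), with reciprocal clipping bounds. The same conclusions therefore hold for runs with $\rho_n\le\ell'$.

Hence there is an integer $N=O(1/\varphi)$ such that, for all large $n$, the interval $[n,n+N]$ contains an index with penalty below $\ell$ and an index with penalty above $\ell'$. The implicit constant does not depend on the initial data.

Now let
$$
\theta(\rho)=\frac{\rho^2}{1+\rho^2},\qquad\theta_n=\theta(\rho_n),\qquad\Psi_n=\theta_np_n^2+(1-\theta_n)q_n^2.
$$
The rotation property gives $\theta_np_{n+1}^2+(1-\theta_n)q_{n+1}^2=\cos^2\!\varphi\,\Psi_n$. Therefore
$$
\Psi_{n+1}=\cos^2\!\varphi\,\Psi_n+(\theta_{n+1}-\theta_n)(p_{n+1}^2-q_{n+1}^2).
$$
Whenever the penalty changes, the two factors in the last term have the same sign, and
$$
|p_{n+1}^2-q_{n+1}^2|\ge(1-\mu^{-2})\max\{p_{n+1}^2,q_{n+1}^2\}\ge(1-\mu^{-2})\cos^2\!\varphi\,\Psi_n.
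$$
In all cases, then,
$$
\Psi_{n+1}\ge\cos^2\!\varphi\,\big(1+(1-\mu^{-2})|\theta_{n+1}-\theta_n|\big)\Psi_n.
$$
Multiplying over $N$ iterations gives, for all large $n$,
$$
\Psi_{n+N}\ge(\cos\varphi)^{2N}\Big(1+(1-\mu^{-2})\big(\theta(\ell')-\theta(\ell)\big)\Big)\Psi_n.
$$
Since $N=O(1/\varphi)$, we have $(\cos\varphi)^{2N}\to1$ as $\varphi\to0$. For small $\varphi$, the factor on the right exceeds $1$, so $\Psi_n$ grows geometrically. Finally, $\Psi_n\le\max\{p_n^2,q_n^2\}$, and (5) transfers this growth to the residuals. $\square$
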